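# A short proof of the existence of least energy solutions to the critical Neumann Lane–Emden system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pistoia, Schiera and Tavares proved that the pure Neumann Lane–Emden system has a classical least energy solution on part of the critical hyperbola. We give a short proof of their theorem under the single hypothesis $p,q<N$. This hypothesis is equivalent to theirs for $N=4,5$ and strictly weaker for $N\ge6$. The proof needs no decay rates for the entire solutions, no asymptotic expansion, no Cherrier-type inequality and no regularity theory at the critical exponent.

## 1. Introduction

Let $\Omega\subset\mathbb R^N$, $N\ge4$, be a bounded domain of class $C^2$. In the nonlinearities we write $t^r$ for the odd power $|t|^{r-1}t$. Consider
$$
-\Delta u=v^q,\quad -\Delta v=u^p\quad\text{in }\Omega,\qquad \partial_\nu u=\partial_\nu v=0\quad\text{on }\partial\Omega, \tag{1}
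$$
where $p,q>0$ lie on the critical hyperbola
$$
\frac1{p+1}+\frac1{q+1}=\frac{N-2}{N}. \tag{2}
$$
Put $\alpha=\frac{p+1}p$ and $\beta=\frac{q+1}q$. A *strong solution* is a solution in $W^{2,\beta}(\Omega)\times W^{2,\alpha}(\Omega)$. A *least energy solution* minimizes
$$
I(u,v)=\int_\Omega\Big(\nabla u\cdot\nabla v-\frac{|u|^{p+1}}{p+1}-\frac{|v|^{q+1}}{q+1}\Big)
$$
among all nontrivial strong solutions. Both components of a nontrivial solution change sign, because $\int_\Omega u^p=\int_\Omega v^q=0$.

### Known results

Comte and Knaap [CK] treated the case $p=q$, and Saldaña and Tavares [ST] treated subcritical systems. For critical systems the best result is the following.

**Theorem A** (Pistoia, Schiera and Tavares [PST, Theorem 1.2]). *Assume (2) and one of the following:*

1. *$N\ge6$ and $p,q>\frac{N+2}{2(N-2)}$;*
2. *$N=5$ and $p,q>\frac{17}{13}$;*
3. *$N=4$ and $p,q>\frac73$.*

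*Then (1) has a classical least energy solution.*

The later papers [SST] and [WZ] quote this result from [PST], and I know of no other proof. The paper [PST] also has separate statements for $N=5,6$ when one exponent is equal or close to $1$. They are not part of Theorem A.

### The result

**Theorem 1.** *Assume (2) and $p,q<N$. Then (1) has a least energy solution with*
$$
u,v\in C^2(\Omega)\cap C^1(\overline\Omega)\cap W^{2,s}(\Omega)\quad\text{for all }s<\infty .
$$
*If $\partial\Omega$ is of class $C^{2,\zeta}$ with $0<\zeta<\min(1,q)$, then $u\in C^{2,\zeta}(\overline\Omega)$. The same holds for $v$, with $p$ in place of $q$.*

The $C^{2,\zeta}$ regularity up to the boundary comes, here and in [PST], from Schauder's theorem, which requires a $C^{2,\zeta}$ boundary.

Theorem 1 contains Theorem A. Indeed, under (2),
$$
p,q<N\iff p,q>\frac{3N+2}{N^2-2N-2}.
$$
This bound equals $\frac73$ for $N=4$ and $\frac{17}{13}$ for $N=5$. For $N\geq 6$ it is strictly smaller than $\frac{N+2}{2(N-2)}$, since that comparison reduces to $N^3-6N^2+2N+4>0$. As $N\to\infty$ the new bound tends to $0$, while the old one tends to $\frac12$.

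### What is new

The proof in [PST] has three parts: a strict inequality for a dual variational level, compactness, and regularity.

**The strict inequality.** In [PST] it rests on the sharp asymptotics [HV] of the entire solutions. It takes six lemmas and an appendix, with case distinctions in $q$ and $N$. We use the same test functions, but never compute the order of any term. The curvature of the boundary produces a gain proportional to one weighted integral $E$. Hölder's inequality shows that every error is $o(E)$, and truncating the test function gives the only boundary term a favourable sign. This is the main new argument (Section 3).

**Compactness and regularity.** In [PST], compactness uses a new second order Cherrier inequality, Ekeland's principle and the Brezis–Lieb lemma. Regularity uses a separate contraction argument with the Green function. We replace all of this by one blow-up argument for subcritical solutions (Section 4). The solution is obtained as a uniform limit, so it is bounded by construction.

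Several ideas are borrowed. The dual formulation is that of [CK, ST, PST]. The use of a strict inequality goes back to Aubin [A] and Brezis–Nirenberg [BN], and concentration at a positively curved boundary point to [AM, CK, W]. Subcritical approximation combined with the blow-up method of Gidas and Spruck [GS] is familiar from the Yamabe problem [SY, Chapter V].

## 2. Preliminaries

We write $\|\cdot\|_s$ for the norm of $L^s(\Omega)$ and $\bar h$ for the mean of $h$ over $\Omega$. Condition (2) gives
$$
\frac1\alpha=\frac2N+\frac1{q+1},\qquad \frac1\beta=\frac2N+\frac1{p+1},\qquad \frac1\alpha+\frac1\beta=1+\frac2N,\qquad pq-1=\frac2N(p+1)(q+1).
$$
In particular $pq>1$ and $\alpha,\beta<N/2$. Also $W^{2,\alpha}\subset L^{q+1}$ and $W^{2,\beta}\subset L^{p+1}$.

Let $\varphi\in W^{2,\alpha}$ and $\psi\in W^{2,\beta}$ on a bounded Lipschitz domain. By the Sobolev and Hölder inequalities, the fields $\varphi\nabla\psi$, $\psi\nabla\varphi$ and $\psi_+\nabla\varphi$ belong to $W^{1,1}$. This justifies the integrations by parts below.

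Besides textbook material, we use two classical results.

**Linear theory** ([ADN], [G, §2.4]). *Let $1<s<\infty$. For each $h\in L^s(\Omega)$ there are unique $Kh,Rh\in W^{2,s}(\Omega)$, with zero normal derivative, such that*
$$
-\Delta Kh=h-\bar h,\qquad \int_\Omega Kh=0,\qquad (1-\Delta)Rh=h .
$$
*The operators $K,R:L^s\to W^{2,s}$ are bounded.*

We have $R1=1$, and $R$ preserves positivity by the weak maximum principle. Green's formula gives
$$
\int_\Omega fKg=\int_\Omega\nabla Kf\cdot\nabla Kg=\int_\Omega gKf\qquad(f\in L^\alpha,\ g\in L^\beta).
$$

**Lieb's theorem** ([L, Theorem 2.3]). *Let $\Gamma=c_N|x|^{2-N}$ be the fundamental solution of $-\Delta$. The best constant $H$ in the Hardy–Littlewood–Sobolev inequality*
$$
\|\Gamma*g\|_{L^{p+1}(\mathbb R^N)}\le H\|g\|_{L^\beta(\mathbb R^N)} \tag{3}
$$
*is attained by a nonnegative, radially nonincreasing function $g$.*

By duality, (3) also holds with $(q+1,\alpha)$ in place of $(p+1,\beta)$, with the same $H$.

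Since $pq\ne1$, we can multiply the maximizer by a constant so that its Euler–Lagrange equation reads $\Gamma*(\Gamma*g)^p=g^{1/q}$. Then $U=\Gamma*g\in W^{2,\beta}_{\rm loc}$ and $V=g^{1/q}\in W^{2,\alpha}_{\rm loc}$ are positive, radially nonincreasing, and $C^1$ away from the origin. They satisfy
$$
U=\Gamma*V^q,\qquad V=\Gamma*U^p,\qquad \int_{\mathbb R^N}U^{p+1}=\int_{\mathbb R^N}V^{q+1}=:M. \tag{4}
$$
Equality in (3) gives $H=M^{-2/N}$.

### The dual quotient

For $1/q<r\le p$, let $(P_r)$ denote problem (1) with $r$ in place of $p$. Define
$$
Q_r(f,g)=\frac{\int_\Omega fKg}{\|f\|_{(r+1)/r}\,\|g\|_\beta},\qquad D_r=\sup Q_r\in(0,\infty),\qquad D=D_p ,
$$
where the supremum is over nonzero $f\in L^{(r+1)/r}$ and $g\in L^\beta$ of mean zero.

Let $(u,v)$ be a nontrivial strong solution of $(P_r)$. Then $u^r$ and $v^q$ have mean zero, $Kv^q=u-\bar u$, and $Ku^r=v-\bar v$. Hence
$$
m:=\int_\Omega|u|^{r+1}=\int_\Omega\nabla u\cdot\nabla v=\int_\Omega|v|^{q+1},\qquad Q_r(u^r,v^q)=m^{-\theta_r}, \tag{5}
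$$
where $\theta_r=1-\frac1{r+1}-\frac1{q+1}\in(0,\frac2N]$.

For $r=p$ this gives $I(u,v)=\frac2Nm\ge\frac2ND^{-N/2}$. **It therefore suffices to find a regular solution of (1) with $m=D^{-N/2}$.**

We also need the familiar fact that the Neumann Green function is bounded below. Here is a proof.

**Lemma 2.** *There is $C_0$ such that $Kf\ge-C_0\|f\|_1$ whenever $0\le f\in L^\alpha(\Omega)$.*

*Proof.* Let $u=Kf$. Then $u=R(u+f-\bar f)\ge Ru-\bar f$. Iterating gives
$$
u\ge R^{N-1}u-(N-1)\bar f .
$$
By Sobolev embedding, $R$ is bounded from $L^{N/j}$ to $L^{N/(j-1)}$ for $j=N-1,\dots,1$, where $N/0=\infty$. Thus $\|R^{N-1}u\|_\infty\le C\|u\|_{N/(N-1)}$. Finally, $K$ is symmetric and bounded from $L^N$ to $L^\infty$, so $\|u\|_{N/(N-1)}\le C\|f\|_1$ by duality. ∎

## 3. The strict inequality

**Proposition 3.** *If $p,q<N$, then $D^{-N/2}<M/2$.*

*Proof.* The number $D$ is invariant under rigid motions and dilations of $\Omega$. We may therefore assume that $\Omega$ has diameter $1$, attained at the boundary points $0$ and $e_N$. Then
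$$
\Omega\subset B_1(0)\cap B_1(e_N).
$$
Near $0$ we have $\Omega=\{x_N>\rho(x')\}$, where $\rho\in C^2$, $\rho(0)=0$ and $\rho(x')\ge|x'|^2/2$. So $D^2\rho$ is positive definite near $0$, and we can fix $\delta\in(0,1)$ such that $\omega=\Omega\cap B_\delta(0)$ is convex.

The functions $U_\varepsilon=\varepsilon^{-N/(p+1)}U(\cdot/\varepsilon)$ and $V_\varepsilon=\varepsilon^{-N/(q+1)}V(\cdot/\varepsilon)$ again satisfy (4). We write $U_\varepsilon(t)$ and $V_\varepsilon(t)$ for their values on $|x|=t$. Put
$$
f=U_\varepsilon^p,\qquad g=V_\varepsilon^q,\qquad A=\int_\Omega U_\varepsilon^{p+1},\qquad B=\int_\Omega V_\varepsilon^{q+1},
$$
and
$$
E=\int_{\mathbb R^N}w\,\big(U_\varepsilon^{p+1}+V_\varepsilon^{q+1}\big)>0,\qquad w(x)=\min(|x|,1).
$$
As $\varepsilon\to0$, the sets $\Omega/\varepsilon$ converge to a half-space. Dominated convergence in the variable $x/\varepsilon$ gives $A,B\to M/2$ and $E\to0$. All constants below are independent of $\varepsilon$.

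**Step 1: the gain.** A point $x\in\Omega$ satisfies $|x|<1$ and $x_N/|x|>|x|/2$. Hence, for some $c=c(N)>0$, the set $\Omega$ occupies at most the fraction $\frac12-c\min(t,1)$ of each sphere $|x|=t$. Since $U_\varepsilon$ and $V_\varepsilon$ are radial,
$$
A+B\le M-cE. \tag{6}
$$

**Step 2: the errors.** We claim that
$$
U_\varepsilon(x)\le CE^{1/\beta}|x|^{2-N},\qquad V_\varepsilon(x)\le CE^{1/\alpha}|x|^{2-N}\qquad(0<|x|\le1), \tag{7}
$$
$$
\|g\|_1=o(E^{1/\beta}),\qquad \|f\|_1=o(E^{1/\alpha}). \tag{8}
$$
For any $\phi\ge0$, Hölder's inequality gives
$$
\int_{\mathbb R^N}\phi\,g\le E^{1/\beta}\Big(\int_{\mathbb R^N}\phi^{q+1}w^{-q}\Big)^{1/(q+1)}. \tag{9}
$$
By Newton's formula for radial potentials [LL, Theorem 9.7], for $0<|x|\le1$,
$$
U_\varepsilon(x)=c_N\int_{\mathbb R^N}\frac{g(y)\,dy}{\max(|x|,|y|)^{N-2}}\le c_N|x|^{2-N}\int_{\mathbb R^N}\frac{g(y)\,dy}{\max(1,|y|)^{N-2}} .
$$
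Apply (9) with $\phi=\max(1,|y|)^{2-N}$. The integral on the right of (9) converges at $0$ because $q<N$, and at infinity because $(N-2)(q+1)>N$ by (2). This proves the first bound in (7). The second follows in the same way from $p<N$.

Next fix $t\in(0,1)$. Using the monotonicity of $V_\varepsilon$, then (9) with $\phi=\mathbf 1_{B_t}$ and (7), we get
$$
\|g\|_1\le\int_{B_t}g+|\Omega|\,V_\varepsilon(t)^q\le C\,t^{\frac{N-q}{q+1}}E^{1/\beta}+C_t\,E^{q/\alpha},
$$
with $C$ independent of $t$. Here $q/\alpha>1/\beta$, because $pq>1$. Divide by $E^{1/\beta}$, let $\varepsilon\to0$, and then let $t\to0$. This proves (8) for $g$, and the proof for $f$ is symmetric.

**Step 3: comparison.** Let
$$
z=Kf+C_0\|f\|_1,\qquad W=\big(U_\varepsilon-U_\varepsilon(\delta)\big)_+ .
$$
Then $z\ge0$ by Lemma 2. Since $\omega$ is convex and $0\in\overline\omega$, we have $x\cdot\nu\ge0$ almost everywhere on $\partial\omega$. As $U_\varepsilon$ is radially nonincreasing, $\partial_\nu U_\varepsilon\le0$ there. Integrating by parts, first in $\Omega$ and then in $\omega$, gives
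$$
\int_\Omega W(f-\bar f)=\int_\Omega\nabla W\cdot\nabla z=\int_\omega\nabla U_\varepsilon\cdot\nabla z\le\int_\omega gz\le\int_\Omega gKf+C_0\|f\|_1\|g\|_1 .
$$
On the other hand, $U_\varepsilon-U_\varepsilon(\delta)\le W\le U_\varepsilon$. So (7) gives
$$
\int_\Omega W(f-\bar f)\ge A-U_\varepsilon(\delta)\|f\|_1-\bar f\int_\Omega U_\varepsilon\ge A-CE^{1/\beta}\|f\|_1 .
$$
By (8) and $\frac1\alpha+\frac1\beta>1$, these two inequalities yield $\int_\Omega gKf\ge A-o(E)$. Exchanging the roles of the two components gives the same bound with $B$. Thus
$$
\int_\Omega fKg\ge\max(A,B)-o(E). \tag{10}
$$

**Step 4: conclusion.** We test $Q_p$ with $(f-\bar f,\,g-\bar g)$. Subtracting the means does not change $\int_\Omega fKg$. Since $|a-b|^s\le a^s+b^s$ for $a,b\ge0$, estimate (8) gives
$$
\|f-\bar f\|_\alpha^\alpha\le A+o(E),\qquad \|g-\bar g\|_\beta^\beta\le B+o(E).
$$
The numbers $\frac1\alpha-\frac1N$ and $\frac1\beta-\frac1N$ are positive and have sum $1$. Therefore
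$$
A^{1/\alpha}B^{1/\beta}\le\max(A,B)\,(AB)^{1/N}\le\max(A,B)\Big(\frac{A+B}2\Big)^{2/N}.
$$
Combine these bounds with (10) and (6), and recall that $A,B\to M/2$. For small $\varepsilon$ we obtain
$$
D\ge\big(1-o(E)\big)\frac{\max(A,B)}{A^{1/\alpha}B^{1/\beta}}\ge\big(1-o(E)\big)\Big(\frac{M-cE}2\Big)^{-2/N}>\Big(\frac M2\Big)^{-2/N}.\qquad∎
$$

## 4. Subcritical solutions and their limit

Subcritical solutions were constructed in [ST]. We include the short argument for completeness.

**Lemma 4.** *For $1/q<r<p$, problem $(P_r)$ has a solution with $u,v\in W^{2,s}(\Omega)$ for all $s<\infty$ and with $m=D_r^{-1/\theta_r}$. Moreover, $D_r^{-1/\theta_r}\to D^{-N/2}$ as $r\uparrow p$.*

*Proof. Existence.* The operator $K:L^\beta\to L^{r+1}$ is compact. Hence $D_r$ is attained at a pair $(f,g)$, which we take with unit norms. By the Lagrange multiplier rule, $Kg-D_rf^{1/r}$ and $Kf-D_rg^{1/q}$ are constant.

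Since $rq\ne1$, there are $\lambda,\kappa>0$ with $\lambda=D_r\kappa^q$ and $\kappa=D_r\lambda^r$. Then $(u,v)=(\lambda f^{1/r},\kappa g^{1/q})$ is a strong solution of $(P_r)$, and (5) gives $m^{-\theta_r}=D_r$.

*Regularity.* We know that $u\in W^{2,\beta}\subset L^{p+1}$. Suppose that $u\in L^{1/\tau}$ with $0<\tau\le\frac1{p+1}$, and put
$$
\sigma=r\tau-\frac2N<\frac1{q+1},\qquad \tau'=q\sigma-\frac2N .
$$
If $\sigma,\tau'>0$, the linear theory and Sobolev embedding give $v\in L^{1/\sigma}$ and then $u\in L^{1/\tau'}$. Moreover,
$$
\tau'-\tau=(rq-1)\tau-\frac{pq-1}{p+1}\le-\frac{q(p-r)}{p+1}<0 .
$$
So after finitely many repetitions we reach $\sigma\le0$ or $\tau'\le0$. At that point one component lies in every $L^s$, $s<\infty$. The equations then put both components in every $W^{2,s}$.

*The limit.* Hölder's inequality gives $\limsup_{r\uparrow p}D_r\le D$. For bounded $f$ we have $Q_r(f,g)\to Q_p(f,g)$, so $\liminf_{r\uparrow p}D_r\ge D$ by density. Finally, $\theta_r\to2/N$. ∎

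Fix $r_k\uparrow p$. Let $(u_k,v_k)$ be the solutions from Lemma 4, and let $m_k$ be their integrals in (5). By Proposition 3,
$$
\lim_{k\to\infty}m_k=D^{-N/2}<M/2. \tag{11}
$$

**Lemma 5.** *The sequences $u_k$ and $v_k$ are bounded in $L^\infty(\Omega)$.*

*Proof. Rescaling.* Put $a_k=\frac{2(q+1)}{r_kq-1}$ and $b_k=\frac{2(r_k+1)}{r_kq-1}$. Both have finite positive limits. Define $\mu_k>0$ by
$$
\mu_k^{-1}=\max_{\overline\Omega}\,\max\big(|u_k|^{1/a_k},|v_k|^{1/b_k}\big),
$$
and let the maximum be attained at $x_k$. If the lemma fails, then $\mu_k\to0$ along a subsequence. The functions
$$
\tilde u_k(y)=\mu_k^{a_k}u_k(x_k+\mu_ky),\qquad \tilde v_k(y)=\mu_k^{b_k}v_k(x_k+\mu_ky)
$$
solve $(P_{r_k})$ in $\Omega_k=(\Omega-x_k)/\mu_k$. They are bounded by $1$ in absolute value there, and $\max(|\tilde u_k(0)|,|\tilde v_k(0)|)=1$. Since $a_k(r_k+1)=b_k(q+1)=2/\theta_{r_k}>N$, for large $k$ we have
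$$
\int_{\Omega_k}|\tilde u_k|^{r_k+1}=\int_{\Omega_k}|\tilde v_k|^{q+1}=\mu_k^{2/\theta_{r_k}-N}m_k\le m_k. \tag{12}
$$

*Compactness.* Let $s=2N/3$, so that $W^{2,s}(\Omega)\subset W^{1,2N}(\Omega)$. Apply the linear theory and a Sobolev extension operator to $u_k-\bar u_k$, and add back the constant. This extends $u_k$ to $\mathbb R^N$ with
$$
\|\nabla u_k\|_{L^{2N}(\mathbb R^N)}\le C\|\Delta u_k\|_{L^s(\Omega)} .
$$
This inequality is invariant under dilations, so it holds for $\tilde u_k$ and $\Omega_k$ with the same $C$. Since $s>\beta$ and $|\tilde v_k|\le1$ in $\Omega_k$,
$$
\int_{\Omega_k}|\Delta\tilde u_k|^s=\int_{\Omega_k}|\tilde v_k|^{qs}\le\int_{\Omega_k}|\tilde v_k|^{q+1}\le m_k .
$$
Thus $\nabla\tilde u_k$ is bounded in $L^{2N}(\mathbb R^N)$. The same holds for $\nabla\tilde v_k$, because $s>(r_k+1)/r_k$ for large $k$.

By Morrey's inequality and the Arzelà–Ascoli theorem, a subsequence of $(\tilde u_k,\tilde v_k)$ converges locally uniformly to a continuous pair $(\tilde u,\tilde v)$, with gradients converging weakly in $L^{2N}$. The limit pair is nonzero at the origin.

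*The limit problem.* Since $\partial\Omega$ is $C^1$, along a further subsequence $\mathbf 1_{\Omega_k}\to\mathbf 1_\Pi$ almost everywhere, where $\Pi$ is $\mathbb R^N$ or a half-space, and $0\in\overline\Pi$. Passing to the limit in the weak formulation gives
$$
\int_\Pi\nabla\tilde u\cdot\nabla\varphi=\int_\Pi\tilde v^q\varphi,\qquad \int_\Pi\nabla\tilde v\cdot\nabla\varphi=\int_\Pi\tilde u^p\varphi\qquad\text{for all }\varphi\in C_c^\infty(\mathbb R^N).
$$
By Fatou's lemma, (12) and (11), both $\int_\Pi|\tilde u|^{p+1}$ and $\int_\Pi|\tilde v|^{q+1}$ are less than $M/2$.

If $\Pi$ is a half-space, redefine $\tilde u$ and $\tilde v$ outside $\Pi$ by even reflection. In either case we obtain a nontrivial weak solution of $-\Delta\tilde u=\tilde v^q$, $-\Delta\tilde v=\tilde u^p$ in $\mathbb R^N$ such that
$$
X:=M^{-\frac1{p+1}}\|\tilde u\|_{L^{p+1}(\mathbb R^N)}<1,\qquad Y:=M^{-\frac1{q+1}}\|\tilde v\|_{L^{q+1}(\mathbb R^N)}<1 .
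$$
The function $\tilde u-\Gamma*\tilde v^q$ is harmonic and lies in $L^{p+1}(\mathbb R^N)$, so it vanishes. Likewise $\tilde v=\Gamma*\tilde u^p$.

Now (3) and its dual form, with $H=M^{-2/N}$, give $X\le Y^q$ and $Y\le X^p$. Hence $X\le X^{pq}$. Since $X<1$ and $pq>1$, this forces $X=Y=0$, a contradiction. ∎

**Proof of Theorem 1.** By Lemma 5 and the linear theory, $u_k$ and $v_k$ are bounded in $W^{2,s}(\Omega)$ for every $s<\infty$. A subsequence therefore converges in $C^1(\overline\Omega)$, and weakly in each $W^{2,s}(\Omega)$, to a strong solution $(u,v)$ of (1). By (11),
$$
\int_\Omega|u|^{p+1}=\lim_{k\to\infty}m_k=D^{-N/2}>0 .
$$
As observed after (5), $(u,v)$ is then a least energy solution, with $I(u,v)=\frac2ND^{-N/2}$.

Finally, $u$ and $v$ are Lipschitz on $\overline\Omega$. So $v^q$ and $u^p$ are Hölder continuous, with exponents $\min(1,q)$ and $\min(1,p)$ respectively. Interior Schauder theory gives $u,v\in C^2(\Omega)$. Schauder theory up to the boundary [GT, §6.7] gives the remaining assertions. ∎

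**Remark.** The hypothesis $p,q<N$ was used only in Step 2 of Proposition 3, where it makes $|x|^{-p}$ and $|x|^{-q}$ locally integrable. We make no claim when $\max(p,q)\ge N$.

## References

- **[AM]** Adimurthi, G. Mancini, The Neumann problem for elliptic equations with critical nonlinearity, in *Nonlinear Analysis*, Scuola Norm. Sup., Pisa, 1991, 9–25.
- **[ADN]** S. Agmon, A. Douglis, L. Nirenberg, Estimates near the boundary for solutions of elliptic partial differential equations satisfying general boundary conditions I, *Comm. Pure Appl. Math.* 12 (1959), 623–727.
- **[A]** T. Aubin, Équations différentielles non linéaires et problème de Yamabe concernant la courbure scalaire, *J. Math. Pures Appl.* 55 (1976), 269–296.
- **[BN]** H. Brezis, L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, *Comm. Pure Appl. Math.* 36 (1983), 437–477.
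- **[CK]** M. Comte, M. C. Knaap, Existence of solutions of elliptic equations involving critical Sobolev exponents with Neumann boundary condition in general domains, *Differential Integral Equations* 4 (1991), 1133–1146.
- **[GS]** B. Gidas, J. Spruck, A priori bounds for positive solutions of nonlinear elliptic equations, *Comm. Partial Differential Equations* 6 (1981), 883–901.
- **[GT]** D. Gilbarg, N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, Springer, 2001.
- **[G]** P. Grisvard, *Elliptic Problems in Nonsmooth Domains*, Pitman, 1985.
- **[HV]** J. Hulshof, R. van der Vorst, Asymptotic behaviour of ground states, *Proc. Amer. Math. Soc.* 124 (1996), 2423–2431.
- **[L]** E. H. Lieb, Sharp constants in the Hardy–Littlewood–Sobolev and related inequalities, *Ann. of Math.* 118 (1983), 349–374.
- **[LL]** E. H. Lieb, M. Loss, *Analysis*, 2nd ed., Amer. Math. Soc., 2001.
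- **[PST]** A. Pistoia, D. Schiera, H. Tavares, Existence of solutions on the critical hyperbola for a pure Lane–Emden system with Neumann boundary conditions, *Int. Math. Res. Not.* (2024); arXiv:2211.04839.
- **[SST]** A. Saldaña, D. Schiera, H. Tavares, On least energy solutions to a pure Neumann Lane–Emden system: convergence, symmetry breaking, and multiplicity, arXiv:2412.09512.
- **[ST]** A. Saldaña, H. Tavares, Least energy nodal solutions of Hamiltonian elliptic systems with Neumann boundary conditions, *J. Differential Equations* 265 (2018), 6127–6165.
- **[SY]** R. Schoen, S.-T. Yau, *Lectures on Differential Geometry*, International Press, 1994.
- **[W]** X.-J. Wang, Neumann problems of semilinear elliptic equations involving critical Sobolev exponents, *J. Differential Equations* 93 (1991), 283–310.
- **[WZ]** Q. Wu, W. Zou, Radial solutions of pure Neumann Hénon–Lane–Emden systems on balls and the weighted critical hyperbola, arXiv:2611.40753.
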